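\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\newcommand{\rr}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\E}{\mathscr E}
\newcommand{\I}{\mathcal I}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Exponentially affine martingales via power moments]{The martingale
property of exponentially affine processes via power moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
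Let $M=\E(X^i)$ be the stochastic exponential of a component of an affine
process. Mayerhofer, Muhle-Karbe and Smirnov showed that a nonnegative local
martingale of this form is a true martingale precisely when a generalized
Riccati equation started at zero has no other nonpositive solution than zero.
We give a short proof of their theorem in full generality. It consists in
computing $\EE(M_T^q)$ for $q<1$, where uniform integrability is automatic, and
letting $q$ tend to one. No change of measure and no comparison theorem for
differential equations is needed.
\end{abstract}
\maketitle

\section{Introduction}
A nonnegative local martingale $M$ can lose expectation as time passes. Whether
it does so decides if $M$ can serve as a density process, and the question
therefore comes up whenever one changes measure, for instance in arbitrage
theory or in stochastic control.

The general answer goes back to F\"ollmer \cite{foellmer}: the lost expectation
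is the probability of an explosion under a measure associated with $M$. For
concrete models one wants conditions on the coefficients instead. Sufficient
conditions which allow for jumps are found in \cite{lepingle.memin,cfy}; for
multivariate diffusions see the recent study \cite{bayraktar.xing}.

For the \emph{affine processes} of Duffie, Filipovi\'c and Schachermayer
\cite{dfs}, sufficient conditions were given in \cite{kmk} (also cf.\
\cite{spreij.veerman}), and one-factor models were treated in \cite{kr}. The
general case was settled by Mayerhofer, Muhle-Karbe and Smirnov
\cite[Theorem 4.4]{mms}: a nonnegative local martingale $M=\E(X^i)$ is a true
martingale if and only if an auxiliary affine process is conservative, and this
holds if and only if a generalized Riccati equation has only the trivial
nonpositive solution. For necessity, they construct the measure with density
process $M$ and identify it by Girsanov's theorem and uniqueness for the
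martingale problem. For sufficiency, they adapt the proof of
\cite[Theorem 3.1]{kmk}. The link to the Riccati equation comes from comparison
theorems for quasimonotone vector fields that need not be Lipschitz. Later,
Keller-Ressel and Mayerhofer \cite{krm} derived a criterion for ordinary
exponentials from their general theory of exponential moments and minimal
solutions, and Mayerhofer \cite{mayerhofer} refined it by a change of measure.

In this article we obtain the whole of \cite[Theorem 4.4]{mms} from one
identity. For $0\le q\le1$ there is a Riccati equation whose nonpositive
solutions $g$ turn
\[
N_t=M_t^q\exp\bigl(g_0(T-t)+\la g(T-t),X_t\ra\bigr)
\]
into a local martingale with $0\le N\le M^q$. Whenever $M^q$ is of class (D) on
$[0,T]$, it follows that
\[
\EE_x(M_T^q)=\exp\bigl(g_0(T)+\la g(T),x\ra\bigr).
\]
The case $q=0$ characterizes conservative processes. The case $q=1$ shows that
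the Riccati condition is necessary for the martingale property. For $0<q<1$ the
identity holds for \emph{every} nonnegative local martingale $M=\E(X^i)$,
because $M^q$ is bounded in $L^{1/q}$. The Riccati condition forces the
solutions to tend to zero as $q\uparrow1$, so that $\EE_x(M_T)=1$.

The case $q=0$ is not new. This local martingale is used in
\cite[Section 4]{krm} and \cite[Section 3]{mayerhofer} to prove minimality of
solutions, and Li and Li \cite[Theorem 4.1]{li.li} characterize conservative
branching processes by the same boundedness argument as ours (on this topic see
also \cite{chaumont.lamoureux}). If $M>0$, the identity is a transform formula
for $(X,\log M)$ of the kind studied in \cite{kmk,krm}. Approaching the exponent
one from below is a classical device, too: it underlies the theory of Hellinger
integrals \cite[Chapter IV]{js} and, in a related form, Krylov's proof of
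Novikov's criterion \cite{krylov}. Our contribution is the observation that in
the affine setting this device reduces the martingale problem for $M$ to the
continuous dependence of an ODE on a parameter, and thereby replaces all the
measure changes mentioned above.

Section \ref{s:affine} collects the two facts on affine processes that we take
from the literature. The identity is proved in Section \ref{s:power}. It is
applied to conservativeness in Section \ref{s:cons} and to the martingale
property in Section \ref{s:mart}. Appendix \ref{s:ode} supplies the continuous
dependence result.

\section{Affine processes}\label{s:affine}
Our reference for stochastic calculus is \cite{js}, and the setting is that of
\cite{dfs,mms}. Let $D=\rr^m_+\times\rr^n$, $d=m+n\ge1$ and
$\I=\{1,\dots,m\}$. A time-homogeneous Markov process $(X,\PP_x)_{x\in D}$ with
possibly sub-stochastic transition function $p_t(x,d\xi)$ on $D$ is
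\emph{affine} if
\begin{equation}\label{e:affine}
\int_D e^{\la u,\xi\ra}p_t(x,d\xi)=\exp\bigl(\psi_0(t,u)+\la\psi(t,u),x\ra\bigr),
\quad t\ge0,\ u\in\mathrm i\rr^d,\ x\in D,
\end{equation}
for suitable $\psi_0(t,u)\in\mathbb C$ and $\psi(t,u)\in\mathbb C^d$. It is
\emph{conservative} if $p_t(x,D)=1$ for all $t$ and $x$. All affine processes
below are stochastically continuous. We use the truncation function $h$ with
components $h_k(\xi)=(\xi_k\wedge1)\vee(-1)$. Integrals without a specified
domain extend over $D\setminus\{0\}$.

\begin{definition}\label{d:adm}
For $0\le j\le d$, let $\alpha_j$ be a symmetric positive semidefinite
$d\times d$ matrix, $\beta_j\in\rr^d$, $\gamma_j\ge0$, and let $\kappa_j$ be a
Borel measure on $D\setminus\{0\}$ with $\int\|h\|^2d\kappa_j<\infty$. The
parameters $(\alpha,\beta,\gamma,\kappa)$ are \emph{admissible} if
\begin{itemize}
\item for $j>m$, we have $\alpha_j=0$, $\gamma_j=0$, $\kappa_j=0$ and
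$\beta_j^k=0$ for all $k\in\I$;
\item for $0\le j\le m$ and $k\in\I\setminus\{j\}$, the $k$-th row and column
of $\alpha_j$ vanish and $\int h_k\,d\kappa_j\le\beta_j^k$.
\end{itemize}
\end{definition}

Since $h_k\ge0$ on $D$ for $k\in\I$, and $\alpha_j$ is semidefinite, this is
equivalent to \cite[Definition 2.1]{mms}. For $0\le j\le d$ and
$u\in\mathbb C_-^m\times\mathrm i\rr^n$, put
\begin{equation}\label{e:R}
R_j(u)=\tfrac12\la\alpha_ju,u\ra+\la\beta_j,u\ra-\gamma_j
+\int\bigl(e^{\la u,\xi\ra}-1-\la u,h(\xi)\ra\bigr)\kappa_j(d\xi).
\end{equation}
The first fact we need is \cite[Theorem 2.7]{dfs}, combined with the regularity
theorem of \cite{kst}.

\begin{theorem}\label{t:riccati}
Affine processes correspond one-to-one to admissible parameters. Formula
\eqref{e:affine} holds with functions $\psi_0$ and $\psi=(\psi_1,\dots,\psi_d)$
that satisfy
\[
\partial_t\psi_j(t,u)=R_j(\psi(t,u)),\quad 0\le j\le d,\qquad
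\psi_0(0,u)=0,\quad\psi(0,u)=u.
\]
\end{theorem}

The second is taken from \cite[Theorem 2.12 and Proposition 9.1]{dfs}. Here and
below we set $X^0:=1$.

\begin{theorem}\label{t:char}
If an affine process is conservative, then $\gamma=0$, and under each $\PP_x$
its canonical c\`adl\`ag realization $X$ is a $D$-valued semimartingale whose
characteristics relative to $h$ are
\[
dB_t=\sum_{j=0}^dX^j_{t-}\beta_j\,dt,\quad
dC_t=\sum_{j=0}^mX^j_{t-}\alpha_j\,dt,\quad
\nu(dt,d\xi)=\sum_{j=0}^mX^j_{t-}\kappa_j(d\xi)\,dt.
\]
\end{theorem}

We write $\mu$ for the jump measure of $X$. A vector $u\in\rr^m_-$ is identified
with $(u,0)\in\rr^d$, so that $\la u,\xi\ra\le0$ for $\xi\in D$, and we
abbreviate $R_\I=(R_1,\dots,R_m)$. A \emph{local solution} of an ODE is a
$C^1$-solution on some interval $[0,T)$, $T>0$.

\section{Power moments}\label{s:power}
Throughout this section, $X$ is a conservative affine process with parameters
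$(\alpha,\beta,0,\kappa)$, the index $i\in\{1,\dots,d\}$ is fixed, and
$M=\E(X^i)$. We first express nonnegativity and the local martingale property of
$M$ through the parameters. Then we introduce the Riccati equation belonging to
$M^q$ and prove the identity announced in the introduction.

The relevant conditions, each required for all $0\le j\le d$, are
\begin{gather}
\kappa_j(\{\xi_i<-1\})=0,\label{e:pos}\\
\int_{\{|\xi_i|>1\}}|\xi_i|\,\kappa_j(d\xi)<\infty,\label{e:int}\\
b_j:=\beta_j^i+\int\bigl(\xi_i-h_i(\xi)\bigr)\kappa_j(d\xi)=0.\label{e:drift}
\end{gather}
The next lemma corresponds to \cite[Lemmas 4.1 and 4.2]{mms}. We include a proof
to keep the article self-contained.

\begin{lemma}\label{l:local}
\begin{enumerate}
\item $M\ge0$ holds $\PP_x$-a.s.\ for all $x\in D$ if and only if \eqref{e:pos}
holds. In this case $\Delta X^i\ge-1$.
\item $M$ is a local $\PP_x$-martingale for all $x\in D$ if and only if
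\eqref{e:int} and \eqref{e:drift} hold. In this case $X^i$ is a local
martingale as well.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau=\inf\{t:M_t<1/2\}$. Then $\tau>0$, and $M_-\ge1/2$ on $(0,\tau]$. For
the starting point $x=(1,\dots,1)$, right-continuity gives
\begin{equation}\label{e:occ}
\int_0^{t\wedge\tau}X^j_s\,ds>0,\qquad t>0,\quad0\le j\le m.
\end{equation}

(i) Under \eqref{e:pos}, the number of jumps of $X^i$ below $-1$ has compensator
zero. So $\Delta X^i\ge-1$, and $M\ge0$ by \cite[I.4.61]{js}. Conversely, if
$M=M_-(1+\Delta X^i)\ge0$, there is no such jump in $(0,\tau]$. Hence
$1_{\{\xi_i<-1\}}*\nu_\tau=0$, and \eqref{e:occ} yields \eqref{e:pos}.

(ii) By \cite[II.2.29]{js}, the process $X^i$ stopped at a stopping time
$\sigma$ is a local martingale if and only if, a.s.\ for all $t$,
\begin{equation}\label{e:crit}
|\xi_i|1_{\{|\xi_i|>1\}}*\nu_{t\wedge\sigma}<\infty
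\quad\text{and}\quad
B^i_{t\wedge\sigma}+(\xi_i-h_i(\xi))*\nu_{t\wedge\sigma}=0.
\end{equation}
Conditions \eqref{e:int} and \eqref{e:drift} give this for $\sigma=\infty$, so
$X^i$ and $M$ are local martingales. Conversely, if $M$ is a local martingale,
then so is $X^i_{\cdot\wedge\tau}=X^i_0+\int_0^{\cdot\wedge\tau}dM/M_-$. Thus
\eqref{e:crit} holds for $\sigma=\tau$. Its first part and \eqref{e:occ} imply
\eqref{e:int}. Its second part reads
$\int_0^{t\wedge\tau}\sum_{j=0}^db_jX^j_s\,ds=0$. Differentiation at $t=0$ gives
$b_0+\sum_{j=1}^db_jx_j=0$ for every $x\in D$, which is \eqref{e:drift}.
\end{proof}

For the rest of this section let $q\in[0,1]$, and \emph{assume
\eqref{e:pos}--\eqref{e:drift} if $q>0$}. For $q=0$ nothing is assumed: with the
convention $y^0=1$ for all real $y$, the index $i$ then drops out of every
formula. For $u\in\rr^m_-$ and $0\le j\le m$, define
\begin{align}
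W_q(u,\xi)&=(1+\xi_i)^qe^{\la u,\xi\ra}-1-q\xi_i-\la u,h(\xi)\ra,\notag\\
R^{(q)}_j(u)&=\tfrac12\la\alpha_ju,u\ra+\la\beta_j+q\alpha_j^{\cdot i},u\ra
-\tfrac{q(1-q)}2\alpha_j^{ii}+\int W_q(u,\xi)\,\kappa_j(d\xi),\label{e:Rq}
\end{align}
where $\alpha_j^{\cdot i}$ is the $i$-th column of $\alpha_j$. Note that
$R^{(0)}_j=R_j$ and $R^{(1)}_j(0)=0$.

If $u$ ranges over a bounded set, there is a constant $c$, independent of $q$,
such that
\begin{equation}\label{e:bound}
|W_q(u,\xi)|\le c\bigl(\|h(\xi)\|^2+q|\xi_i|1_{\{|\xi_i|>1\}}\bigr)
\qquad\kappa_j\text{-a.e.}
\end{equation}
Indeed, on the cube $\max_k|\xi_k|\le1/2$ this is Taylor's formula, because
$W_q(u,\cdot)$ and its gradient vanish at zero. Outside the cube, use
$\|h(\xi)\|\ge1/2$ together with Bernoulli's inequality
\begin{equation}\label{e:bern}
0\le(1+\xi_i)^qe^{\la u,\xi\ra}\le1+q\xi_i.
\end{equation}
By \eqref{e:bound} and dominated convergence, $R_j^{(q)}(u)$ is finite and
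continuous in $u$, and it is jointly continuous in
$(q,u)\in(0,1]\times\rr^m_-$.

\begin{lemma}\label{l:sign}
Let $u\in\rr^m_-$. Then $R^{(q)}_0(u)\le0$, and $R^{(q)}_j(u)\le0$ for every
$j\in\I$ with $u_j=0$.
\end{lemma}

\begin{proof}
In both cases $u_k\ne0$ only for $k\in\I\setminus\{j\}$. Hence $\alpha_ju=0$,
and in particular $\la\alpha_j^{\cdot i},u\ra=0$. Since
$W_q(u,\xi)\le-\la u,h(\xi)\ra$ by \eqref{e:bern}, admissibility gives
\[
R^{(q)}_j(u)\le\sum_{k\in\I\setminus\{j\}}u_k\Bigl(\beta_j^k-\int h_k\,d\kappa_j\Bigr)\le0.
\qedhere
\]
\end{proof}

All implications of the main theorem will be drawn from the following result.

\begin{proposition}\label{p:main}
Let $x\in D$ and $T>0$. Suppose that $g:[0,T]\to\rr^m_-$ solves
\begin{equation}\label{e:odeq}
\partial_tg(t)=R^{(q)}_\I(g(t)),\qquad g(0)=0,
\end{equation}
and set $g_0(t)=\int_0^tR_0^{(q)}(g(s))\,ds$. If $q<1$, or if $q=1$ and $M$ is a
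$\PP_x$-martingale on $[0,T]$, then
\begin{equation}\label{e:key}
\EE_x(M_T^q)=\exp\bigl(g_0(T)+\la g(T),x\ra\bigr).
\end{equation}
\end{proposition}

\begin{proof}
For $t\in[0,T]$ put
\[
G_t=g(T-t),\qquad V_t=g_0(T-t)+\la G_t,X_t\ra,\qquad N_t=M_t^qe^{V_t}.
\]
Then $N_T=M_T^q$, and $N_0$ is the right-hand side of \eqref{e:key}. So we have
to show $\EE_x(N_T)=N_0$.

\emph{Step 1: $N$ is a local martingale.} As $M$ may jump to zero, we use the
explicit form of the stochastic exponential \cite[I.4.61]{js} instead of
applying It\^o's formula to $y\mapsto y^q$. Let $U=q(X^i-X^i_0)+V-V_0$ and
\[
L=U+\tfrac12\la U^c,U^c\ra-\tfrac q2C^{ii}
+\sum_{s\le\cdot}\Bigl((1+\Delta X^i_s)^qe^{\Delta V_s}-1-\Delta U_s\Bigr).
\]
The sum converges absolutely, its terms being $O(\|\Delta X_s\|^2)$ for small
jumps. Since $L^c=U^c$ and $1+\Delta L=(1+\Delta X^i)^qe^{\Delta V}$, we get
\begin{align*}
\E(L)&=\exp\bigl(U-\tfrac q2C^{ii}\bigr)\prod_{s\le\cdot}(1+\Delta L_s)e^{-\Delta U_s}\\
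&=e^{V-V_0}\Bigl(\exp\bigl(X^i-X^i_0-\tfrac12C^{ii}\bigr)
\prod_{s\le\cdot}(1+\Delta X^i_s)e^{-\Delta X^i_s}\Bigr)^q=N/N_0.
\end{align*}
It remains to see that $L$ is a local martingale. Integration by parts and
\eqref{e:odeq} give
\[
dU_t=q\,dX^i_t+\la G_t,dX_t\ra-\sum_{j=0}^mX^j_tR^{(q)}_j(G_t)\,dt.
\]
Here $qX^i$ is a local martingale by Lemma \ref{l:local}, and so is
$X-B-(\xi-h(\xi))*\mu$ by the definition of $B$. Moreover,
$\la\beta_j,G\ra=0$ for $j>m$, and
\[
\tfrac12d\la U^c,U^c\ra_t-\tfrac q2dC^{ii}_t=\sum_{j=0}^mX^j_t
\Bigl(\tfrac12\la\alpha_jG_t,G_t\ra+q\la\alpha_j^{\cdot i},G_t\ra
-\tfrac{q(1-q)}2\alpha_j^{ii}\Bigr)dt.
\]
The term $\la G,\xi-h(\xi)\ra*\mu$ and the sum in $L$ add up to
$W_q(G,\xi)*\mu$. By \eqref{e:Rq}, the $dt$-terms add up to $-W_q(G,\xi)*\nu$.
Therefore $L$ differs by a local martingale from
\[
W_q(G,\xi)*\mu-W_q(G,\xi)*\nu.
\]
This is itself a local martingale by \cite[II.1.28]{js}, because
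\eqref{e:bound} shows that $|W_q(G,\xi)|*\nu$ is finite and continuous, hence
locally integrable.

\emph{Step 2: $N$ is of class \textup{(D)}.} We have $g_0\le0$ by Lemma
\ref{l:sign} and $\la G,X\ra\le0$, so $0\le N\le M^q$. For $q=0$ this means that
$N$ is bounded. For $0<q<1$, the nonnegative local martingale $M$ is a
supermartingale, whence
\[
\EE_x\bigl(N_\sigma^{1/q}\bigr)\le\EE_x(M_\sigma)\le1
\qquad\text{for all stopping times }\sigma\le T.
\]
For $q=1$ we have $N_\sigma\le M_\sigma=\EE_x(M_T\,|\,\mathscr F_\sigma)$ by
assumption. In each case the random variables $N_\sigma$ are uniformly
integrable. Thus $N$ is a martingale on $[0,T]$.
\end{proof}

\section{Conservative affine processes}\label{s:cons}
The exponent $q=0$ yields the criterion of \cite[Theorem 3.4]{mms}. Its
sufficiency part is due to \cite[Proposition 9.1]{dfs}. For necessity we argue
as \cite{li.li} do for branching processes.

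\begin{theorem}\label{t:cons}
For an affine process $(X,\PP_x)_{x\in D}$, the following are equivalent:
\begin{enumerate}
\item The process is conservative.
\item $R_0(0)=0$, and every $\rr^m_-$-valued local solution of
$\partial_tg=R_\I(g)$, $g(0)=0$, vanishes identically.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii): We have $R_0(0)=-\gamma_0=0$ by Theorem \ref{t:char}. If
$g$ is an $\rr^m_-$-valued solution on $[0,T]$, then Proposition \ref{p:main}
with $q=0$ gives $g_0(T)+\la g(T),x\ra=0$ for all $x\in D$. Hence $g(T)=0$.

(ii) $\Rightarrow$ (i): By \eqref{e:affine},
\[
p_t(x,D)=\exp\bigl(\psi_0(t,0)+\la\psi(t,0),x\ra\bigr).
\]
The left-hand side lies in $[0,1]$ for every $x\in D$, which forces
$\psi(t,0)\in\rr^m_-\times\{0\}$. Theorem \ref{t:riccati} and (ii) now give
$\psi(\cdot,0)=0$, and then $\psi_0(t,0)=tR_0(0)=0$. So $p_t(x,D)=1$.
\end{proof}

\section{Exponentially affine martingales}\label{s:mart}
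We return to a conservative affine process $X$ with parameters
$(\alpha,\beta,0,\kappa)$ and to $M=\E(X^i)$. We first check that $R^{(1)}$
belongs to the auxiliary affine process of \cite{kmk,mms}. The main theorem then
follows from Proposition \ref{p:main} with $q=1$ and with $q\uparrow1$.

\begin{lemma}\label{l:star}
Under \eqref{e:pos} and \eqref{e:int}, the parameters
$(\alpha^\star,\beta^\star,0,\kappa^\star)$ defined for $0\le j\le d$ by
\begin{equation}\label{e:star}
\alpha_j^\star=\alpha_j,\quad
\beta_j^\star=\beta_j+\alpha_j^{\cdot i}+\int\xi_ih(\xi)\,\kappa_j(d\xi),\quad
\kappa_j^\star(d\xi)=(1+\xi_i)\kappa_j(d\xi)
\end{equation}
are admissible. The functions $R^\star_j$ associated with them by \eqref{e:R}
coincide with $R_j^{(1)}$ on $\rr^m_-$ for $0\le j\le m$.
\end{lemma}

\begin{proof}
The measures $\kappa^\star_j$ are nonnegative by \eqref{e:pos}. The function
$|\xi_i|\,\|h(\xi)\|$ is bounded by
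$\|h(\xi)\|^2+\sqrt d\,|\xi_i|1_{\{|\xi_i|>1\}}$ and hence
$\kappa_j$-integrable. So $\beta_j^\star$ is well defined and
$\int\|h\|^2d\kappa_j^\star<\infty$. For $j>m$ the parameters are unchanged. For
$0\le j\le m$ and $k\in\I\setminus\{j\}$ we have $\alpha_j^{ki}=0$, and thus
\[
\beta_j^{\star k}-\int h_k\,d\kappa_j^\star=\beta_j^k-\int h_k\,d\kappa_j\ge0.
\]
The last assertion follows from
\[
(1+\xi_i)\bigl(e^{\la u,\xi\ra}-1-\la u,h(\xi)\ra\bigr)+\xi_i\la u,h(\xi)\ra=W_1(u,\xi).
\qedhere
\]
\end{proof}

We can now prove \cite[Theorem 4.4]{mms}.

\begin{theorem}\label{t:main}
Suppose that $M=\E(X^i)$ is nonnegative $\PP_x$-a.s.\ for every $x\in D$. Then
the following are equivalent:
\begin{enumerate}
\item For every $x\in D$, $M$ is a true $\PP_x$-martingale.
\item For every $x\in D$, $M$ is a local $\PP_x$-martingale, and the affine
process with parameters $(\alpha^\star,\beta^\star,0,\kappa^\star)$ from
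\eqref{e:star} is conservative.
\item Conditions \eqref{e:int} and \eqref{e:drift} are satisfied, and the
problem
\begin{equation}\label{e:odestar}
\partial_tg(t)=R^\star_\I(g(t)),\qquad g(0)=0,
\end{equation}
has no $\rr^m_-$-valued local solution other than $g=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{l:local}, we may assume throughout that
\eqref{e:pos}--\eqref{e:drift} hold and that $M$ is a local martingale, since
this is implied by each of the three statements. By Lemma \ref{l:star},
\eqref{e:odestar} is the case $q=1$ of \eqref{e:odeq}.

(ii) $\Leftrightarrow$ (iii): Apply Theorem \ref{t:cons} to the parameters
\eqref{e:star}, for which $R_0^\star(0)=0$.

(i) $\Rightarrow$ (iii): Let $g$ be an $\rr^m_-$-valued solution of
\eqref{e:odestar} on $[0,T]$. Proposition \ref{p:main} with $q=1$ gives
$g_0(T)+\la g(T),x\ra=\log\EE_x(M_T)=0$ for all $x\in D$. Hence $g(T)=0$.

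(iii) $\Rightarrow$ (i): Fix $x\in D$ and $T>0$. In view of Lemma \ref{l:sign},
we can apply Lemma \ref{l:ode} to $f(q,u)=R_\I^{(q)}(u)$. It provides exponents
$q_k<1$ with $q_k\to1$, and $\rr^m_-$-valued solutions $g^{(k)}$ of the
corresponding equations \eqref{e:odeq} which tend to zero uniformly on $[0,T]$.
By joint continuity, $g_0^{(k)}(T)\to TR_0^{(1)}(0)=0$. Since
$M_T^{q_k}\le1+M_T$, dominated convergence and Proposition \ref{p:main} yield
\[
\EE_x(M_T)=\lim_{k\to\infty}\EE_x(M_T^{q_k})
=\lim_{k\to\infty}\exp\bigl(g_0^{(k)}(T)+\la g^{(k)}(T),x\ra\bigr)=1.
\]
So the supermartingale $M$ has constant expectation and is a martingale.
\end{proof}

\begin{remark}\label{r:final}
\begin{enumerate}
\item Apart from the characteristics in Theorem \ref{t:char}, the equivalence of
(i) and (iii) uses no theory of affine processes. In particular, it needs
neither the Markov property of $X$ nor the existence of the auxiliary process.
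\item Under \eqref{e:pos}--\eqref{e:drift}, the statements of Theorem
\ref{t:main} already hold if $\EE_x(M_T)=1$ for a single $T>0$ and a single
$x\in D$ with $x_1,\dots,x_m>0$. Indeed, $M$ is then a $\PP_x$-martingale on
$[0,T]$. For an $\rr^m_-$-valued solution of \eqref{e:odestar} and $t\le T$,
formula \eqref{e:key} gives $g_0(t)+\la g(t),x\ra=0$. Both terms are
nonpositive, so $g(t)=0$. As the equation is autonomous, this can be iterated.
\item The ordinary exponential $\exp(X^i)$ is reduced to Theorem \ref{t:main} by
adding one component to $X$, see \cite[Remark 4.5]{mms}.
\end{enumerate}
\end{remark}

Finally, we illustrate that \eqref{e:key} can fail at $q=1$ even though it holds
for all $q<1$. The example is a variant of \cite[Example 9.3]{dfs}.

\begin{example}
Let $D=\rr_+$, and let the only nonzero parameters be
\[
\kappa_1(d\xi)=\frac{d\xi}{\pi\,\xi^{3/2}(1+\xi)},\qquad
\beta_1=-\int\bigl(\xi-h(\xi)\bigr)\kappa_1(d\xi).
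\]
As $\int\xi\,\kappa_1(d\xi)=1$, the function $R_1$ is Lipschitz on $\rr_-$, so
$X$ is conservative by Theorem \ref{t:cons}. Conditions
\eqref{e:pos}--\eqref{e:drift} hold, and
\[
R_1^\star(u)=\frac1\pi\int\bigl(e^{u\xi}-1\bigr)\xi^{-3/2}d\xi-u
=-\frac2{\sqrt\pi}\sqrt{-u}-u.
\]
Equation \eqref{e:odestar} has the nontrivial solution
$g(t)=-\frac4\pi(1-e^{-t/2})^2$. By Remark \ref{r:final}(ii),
$\EE_x(M_T)<1$ for all $x,T>0$. Hence \eqref{e:key} is false for $q=1$ and the
solution $g=0$.
\end{example}

\appendix
\section{Continuous dependence in a non-Lipschitz setting}\label{s:ode}
The following is a version, for the cone $\rr^m_-$, of the classical principle
that uniqueness implies continuous dependence (cf.\ \cite[Chapter II]{hartman}).

\begin{lemma}\label{l:ode}
Let $f:(0,1]\times\rr^m_-\to\rr^m$ be continuous, with $f_j(q,u)\le0$ whenever
$u_j=0$. Suppose that every $\rr^m_-$-valued local solution of
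$\partial_tg=f(1,g)$, $g(0)=0$, vanishes identically. Then for each $T>0$ there
are numbers $q_k<1$ with $q_k\to1$ and solutions $g^{(k)}:[0,T]\to\rr^m_-$ of
$\partial_tg=f(q_k,g)$, $g(0)=0$, which converge uniformly to zero.
\end{lemma}

\begin{proof}
Let $\Pi$ be the coordinatewise projection of $\rr^m$ onto $K=[-1,0]^m$, and
take $q_k\in[1/2,1)$ with $q_k\to1$. The function $f(q,\Pi(u))$ is bounded and
uniformly continuous on $[1/2,1]\times\rr^m$. By Peano's theorem, the problem
\[
\partial_tg=f(q_k,\Pi(g)),\qquad g(0)=0,
\]
has a solution $g^{(k)}$ on $[0,T]$. A component of $g^{(k)}$ has nonpositive
derivative whenever it is positive, so $g^{(k)}$ takes values in $\rr^m_-$.

The functions $g^{(k)}$ have a common Lipschitz constant. By the
Arzel\`a--Ascoli theorem, a subsequence converges uniformly to some
$g:[0,T]\to\rr^m_-$. Passing to the limit in the integrated equation shows that
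$\partial_tg=f(1,\Pi(g))$ and $g(0)=0$. As long as $g$ stays in $K$, it solves
$\partial_tg=f(1,g)$ and is therefore zero. Being continuous, it can never leave
$K$, so $g=0$. Consequently, all but finitely many members of the subsequence
take values in $K$, where $\Pi$ is the identity.
\end{proof}

\end{document}
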